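\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\Hc}{\mathfrak H_n^{\mathfrak c}}
\newcommand{\Pc}{\mathcal P_n^{\mathfrak c}}
\newcommand{\ui}{{\underline i}}
\newcommand{\uj}{{\underline j}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Completely splittable modules]{An elementary classification of
completely splittable modules over affine Hecke-Clifford algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Wan's construction and
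classification of the irreducible integral completely splittable modules
over degenerate affine Hecke-Clifford algebras, in every characteristic
other than $2$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\F$, and write $p$ for its
characteristic. Kleshchev \cite{K1} determined the irreducible modules of the
symmetric group $S_n$ on which the Jucys-Murphy elements are diagonalizable,
and named them \emph{completely splittable}. The analogous modules over
degenerate and non-degenerate affine Hecke algebras of type $A$ were
classified by Cherednik \cite{C}, Ram \cite{Ra} and Ruff \cite{Ru}, and those
over simply laced Khovanov-Lauda-Rouquier algebras by Kleshchev and Ram
\cite{KR}. All of them are given by versions of Young's seminormal form.

Suppose henceforth that $p\neq2$. In the spin representation theory of $S_n$,
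the role of the degenerate affine Hecke algebra is played by Nazarov's affine
Hecke-Clifford algebra $\Hc$ \cite{N}. Wan \cite[Theorem 4.5]{Wa} constructed
an explicit family of $\Hc$-modules $D^\ui$, found their types and the
isomorphisms among them, and showed that they are precisely the irreducible
integral completely splittable modules. Hill, Kujawa and Sussan \cite{HKS}
treated the complex field independently. These results are an input to later
work such as \cite{KMS,CWZ}. The purpose of this paper is to give a simpler
proof of the whole of Wan's theorem, which is Theorem~\ref{thm:main} below.

The proof in \cite{Wa} starts from a result in the branching theory of Brundan
and Kleshchev \cite[Lemma 5.4]{BK}. It deduces that certain restrictions are
semisimple, and then classifies the irreducible modules of rank two. The braid
relation on $D^\ui$ comes from a long identity for intertwining elements in
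rank three. The isomorphisms are built from products of normalized
intertwiners, which requires the braid relations for these as well. The recent
$q$-analogue of Chen and Wan \cite{CW} also goes through \cite{BK} and the
modules of rank two. One could instead imitate \cite{KR} for quiver Hecke
superalgebras, but this moves the verification of the relations into the
isomorphism theorem of Kang, Kashiwara and Tsuchioka \cite{KKT}.

We need none of these results, nor the basis theorem for $\Hc$. The only
outside input is the elementary module theory of Clifford superalgebras. Let
$\Pc$ be the algebra on the polynomial generators $x_k$ and the Clifford
generators $c_k$. The proof rests on two observations.

First, an element of $\Hc$, compressed to a weight space of a completely
splittable module, acts there as an element of $\Pc$
(Proposition~\ref{prop:corner}). This follows in a few lines from the fact
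that $S_{m-1}$ has two double cosets in $S_m$. As a result an irreducible
completely splittable module is determined by any one of its weights. This
settles the type, the isomorphism problem and completeness together.

Second, $s_ks_{k+1}s_k-s_{k+1}s_ks_{k+1}$ permutes the weight spaces as soon
as the other defining relations hold (Proposition~\ref{prop:braid}). Hence only
its leading term has to be examined, unless the weight has the form
$(\ldots,u,v,u,\ldots)$. In that case it factors into linear terms in the
anticommuting elements $c_r$ and $y_r=c_rx_r$. This one criterion gives both
the constraints on weights and the existence of $D^\ui$.

Several ingredients are borrowed. The modules $D^\ui$ and their indexing set
are Wan's, and Lemmas~\ref{lem:sep} and~\ref{lem:words} condense arguments from
\cite[\S3]{Wa} and \cite[Lemma 3.3]{KR}. The operators $\psi_k$ below are
rescalings of Nazarov's intertwiners. Up to a scalar, the $y_r$ are the odd
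polynomial generators of Wang's spin affine Hecke algebra \cite{W}. Their
finite counterparts are Sergeev's odd Jucys-Murphy elements \cite{S}; see also
Vershik and Sergeev \cite{VS}. Reading off weight constraints in ranks two and
three follows Okounkov and Vershik \cite{OV}. Double coset arguments, and
commuting a braid relation past the polynomial generators, are familiar devices
for Hecke algebras. Our contribution is to show that, in the elementary forms
above, they suffice for the entire theorem.

Section~\ref{sec:algebra} fixes notation and rewrites the relations of $\Hc$.
Section~\ref{sec:weights} proves the two observations and derives the
constraints on weights. The theorem is stated and proved in
Section~\ref{sec:class}.

\section{The affine Hecke-Clifford algebra $\Hc$}\label{sec:algebra}

Put $\ell=\frac{p-1}2$ if $p\geq3$, and $\ell=\infty$ if $p=0$. Let $\I$ be the
set of integers $u$ with $0\leq u\leq\ell$, and let $q(u)=u(u+1)\in\F$. For
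$a=q(u)$ and $b=q(v)$ we have
\begin{align*}
a-b&=(u-v)(u+v+1),\\
(a-b)^2-2(a+b)&=(u-v-1)(u-v+1)(u+v)(u+v+2).
\end{align*}
If $p\geq 3$ and $u\neq v$ lie in $\I$, then $1\leq u+v\leq p-2$, and the upper
bound is attained only by $\{u,v\}=\{\ell-1,\ell\}$. Thus $q$ is injective on
$\I$ for every $p$. Fix a square root of each element of $\F$, and for
$u\neq v$ in $\I$ set
\[
\omega(u,v)=\omega(v,u)=\sqrt{1-\frac{2(a+b)}{(a-b)^2}}.
\]
The second factorization shows that
\begin{equation}\label{eq:omega}
\omega(u,v)=0\quad\Longleftrightarrow\quad v=u\pm1.
\end{equation}

\subsection{Conventions on superalgebras}
Modules are finite dimensional, and modules and submodules are
$\mathbb Z_2$-graded. A homomorphism is a sum of homogeneous linear maps $\phi$
with $\phi(fz)=(-1)^{\bar\phi\bar f}f\phi(z)$, where the bar denotes parity. In
particular, a module $N$ is isomorphic to its parity shift $\Pi N$ by an odd
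map. An irreducible module has \emph{type} $\mathtt M$ or $\mathtt Q$ according
as its endomorphism algebra has dimension $1$ or $2$.

The Clifford superalgebra of a nondegenerate quadratic form of rank $m$ has
exactly one irreducible module up to isomorphism. This module has dimension
$2^{\lceil m/2\rceil}$, and has type $\mathtt M$ if and only if $m$ is even
\cite[Chapter 12]{K2}.

\subsection{The algebras $\Pc$ and $\Hc$}
The superalgebra $\Pc$ has even generators $x_1,\ldots,x_n$, odd generators
$c_1,\ldots,c_n$, and relations
\[
c_k^2=1,\quad x_kc_k=-c_kx_k,\quad
x_kx_r=x_rx_k,\quad c_kc_r=-c_rc_k,\quad x_kc_r=c_rx_k
\]
for $k\neq r$. A permutation $\tau\in S_n$ acts on $\Pc$ by the automorphism
$f\mapsto{}^\tau\!f$ which replaces each index $k$ by $\tau(k)$. The superalgebra
$\Hc$ is obtained from $\Pc$ by adjoining even generators $s_1,\ldots,s_{n-1}$
with the relations
\begin{gather}
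\begin{gathered}
s_k^2=1,\qquad s_kc_r=c_{s_k(r)}s_k,\\
s_kx_k=x_{k+1}s_k-(1+c_kc_{k+1}),\qquad s_kx_r=x_rs_k\quad(r\neq k,k+1),
\end{gathered}\label{eq:local}\\
s_ks_r=s_rs_k\quad(|k-r|>1),\qquad s_ks_{k+1}s_k=s_{k+1}s_ks_{k+1}.
\label{eq:braid}
\end{gather}
Here $s_k$ also stands for the transposition $(k,k+1)$.

Set
\[
y_k=c_kx_k,\qquad \al_k=c_k-c_{k+1},\qquad \be_k=y_k-y_{k+1}.
\]
The $2n$ elements $c_k,y_k$ generate $\Pc$ and anticommute pairwise, and
$y_k^2=-x_k^2$ is central in $\Pc$. Hence each $\al_k$ anticommutes with each
$\be_r$, and
\begin{equation}\label{eq:squares}
\al_k^2=2,\qquad \be_k^2=-(x_k^2+x_{k+1}^2),\qquad
(\al_k\be_k)^2=2(x_k^2+x_{k+1}^2).
\end{equation}
Given $s_k^2=1$, the other relations in \eqref{eq:local} are equivalent to
\begin{equation}\label{eq:mixed}
s_kc_r=c_{s_k(r)}s_k,\qquad
s_ky_r=y_{s_k(r)}s_k+(\delta_{r,k}+\delta_{r,k+1})\al_k\qquad(1\leq r\leq n).
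\end{equation}
Indeed, for $r\neq k+1$ one multiplies the relation for $s_kx_r$ on the left by
$c_{s_k(r)}$. The case $r=k+1$ follows from the case $r=k$ by conjugating with
$s_k$.

We call a module $M$ over $\Pc$ or $\Hc$ \emph{completely splittable} if every
$x_k$ is diagonalizable on $M$ and every eigenvalue of $x_k^2$ lies in $q(\I)$.
The latter condition is integrality, that is, membership in the category
$\operatorname{Rep}_\I$ of \cite{Wa}; we include it in the term for brevity.
Such a module is the direct sum of the $\Pc$-submodules
\[
M_\ui=\{z\in M\mid x_k^2z=q(i_k)z\text{ for all }k\},\qquad
\ui=(i_1,\ldots,i_n)\in\I^n,
\]
and its \emph{weights} are the $\ui$ with $M_\ui\neq0$. Since $x_k$ is
diagonalizable,
\begin{equation}\label{eq:zero}
y_kM_\ui=0\quad\text{if } i_k=0.
\end{equation}

\begin{lem}[{cf.\ \cite[Lemma 4.8]{BK}}]\label{lem:L}
For $\ui\in\I^n$ there is, up to isomorphism, exactly one irreducible
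completely splittable $\Pc$-module $L(\ui)$ of weight $\ui$. If $\gamma_0$
entries of $\ui$ are zero, then $\dim L(\ui)=2^{n-\lfloor\gamma_0/2\rfloor}$,
and $L(\ui)$ has type $\mathtt M$ if and only if $\gamma_0$ is even.
\end{lem}

\begin{proof}
By \eqref{eq:zero}, the completely splittable $\Pc$-modules with $M=M_\ui$ are
the modules over the Clifford superalgebra generated by $c_1,\ldots,c_n$ and
those $y_k$ with $i_k\neq0$, where $y_k^2=-q(i_k)$. Its quadratic form is
nondegenerate of rank $2n-\gamma_0$.
\end{proof}

\subsection{Intertwining operators}
We say that a completely splittable $\Pc$-module $M$ is \emph{separated} if
none of its weights has two equal adjacent entries. On such a module
$x_{k+1}^2-x_k^2$ is invertible, and we put
\[
\Xi_k=\frac{\al_k\be_k}{x_{k+1}^2-x_k^2}
=-\frac{(x_k+x_{k+1})+c_kc_{k+1}(x_k-x_{k+1})}{x_k^2-x_{k+1}^2}.
\]
Let $\Omega_k$ act on each weight space $M_\uj$ as the scalar
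$\omega(j_k,j_{k+1})$. By \eqref{eq:squares} we have $\Xi_k^2=1-\Omega_k^2$.

\begin{lem}\label{lem:psi}
Let $s_k$ be an even operator on a separated $\Pc$-module $M$, and put
$\psi_k=s_k-\Xi_k$. Then $s_k$ satisfies \eqref{eq:local} if and only if
\begin{equation}\label{eq:psi}
\psi_kf={}^{s_k}\!f\,\psi_k\quad(f\in\Pc),\qquad \psi_k^2=\Omega_k^2.
\end{equation}
In this case $\psi_kM_\uj\subseteq M_{s_k\cdot\uj}$, where $S_n$ acts on $\I^n$
by place permutations.
\end{lem}

\begin{proof}
Anticommutativity gives
\[
\al_kc_r=-c_{s_k(r)}\al_k,\qquad
\be_ky_r+y_{s_k(r)}\be_k=(\delta_{r,k}+\delta_{r,k+1})(x_{k+1}^2-x_k^2).
\]
Hence \eqref{eq:mixed} holds with $\Xi_k$ in place of $s_k$. So it holds for
$s_k$ if and only if $\psi_k$ satisfies the first condition in \eqref{eq:psi}.
Assume this condition. Then $\psi_kM_\uj\subseteq M_{s_k\cdot\uj}$. Moreover
$\psi_k$ anticommutes with each of $\al_k$, $\be_k$ and $x_{k+1}^2-x_k^2$, and
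hence with $\Xi_k$. Therefore $s_k^2=\Xi_k^2+\psi_k^2=1-\Omega_k^2+\psi_k^2$.
\end{proof}

\section{Weights of completely splittable modules}\label{sec:weights}

This section shows that one weight determines an irreducible completely
splittable $\Hc$-module, and then finds the conditions that a weight must
satisfy.

\subsection{Structure of the weight spaces}

\begin{lem}\label{lem:sep}
Every completely splittable $\Hc$-module $M$ is separated.
\end{lem}

\begin{proof}
We have
\[
s_ky_k-y_{k+1}s_k=\al_k,\qquad x_{k+1}^2s_k-s_kx_k^2=\al_k\be_k,
\]
where the second identity comes from applying the first twice. Suppose that
$\uj$ is a weight with $j_k=j_{k+1}$. The projection $e$ onto $M_\uj$ commutes
with $\Pc$. Multiplying the second identity by $e$ on both sides gives
$\al_k\be_ke=0$. So $4q(j_k)=0$ by \eqref{eq:squares}, that is,
$j_k=j_{k+1}=0$. By \eqref{eq:zero}, the first identity now gives $\al_ke=0$ in
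the same way. This contradicts $\al_k^2=2$.
\end{proof}

Thus Lemma~\ref{lem:psi} applies to every completely splittable $\Hc$-module.

\begin{prop}\label{prop:corner}
Let $M$ be a completely splittable $\Hc$-module and let $L$ be a
$\Pc$-submodule of $M_\ui$. Then $(\Hc L)_\ui=L$.
\end{prop}

\begin{proof}
For $1\leq m\leq n$, let $A_m\subseteq\End_\F(M)$ be the algebra generated by
the actions of $\Pc$ and $s_1,\ldots,s_{m-1}$. Let $e_m$ be the projection onto
the $q(i_m)$-eigenspace of $x_m^2$. It is a polynomial in $x_m^2$, so it lies
in $A_1$. Each $\Xi_k$ lies in $A_1$ too, since the inverse of an operator on
$M$ is a polynomial in that operator.

Let $m\geq2$. By \eqref{eq:mixed}, $A_m=\sum_{\tau\in S_m}A_1\tau$. Since
$S_m=S_{m-1}\cup S_{m-1}s_{m-1}S_{m-1}$, we get
\[
A_m=A_{m-1}+A_{m-1}s_{m-1}A_{m-1}.
\]
As $M$ is separated, $\psi_{m-1}$ changes the $m$th entry of every weight.
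Hence $e_m\psi_{m-1}e_m=0$, and $e_ms_{m-1}e_m=e_m\Xi_{m-1}e_m\in A_1$. Since
$x_m^2$, and with it $e_m$, commutes with $A_{m-1}$, it follows that
\[
e_mA_me_m\subseteq A_{m-1}.
\]
So the projection $e=e_1\cdots e_n$ onto $M_\ui$ satisfies
$eA_ne\subseteq A_1$, and $L\subseteq(\Hc L)_\ui=eA_neL\subseteq L$.
\end{proof}

\begin{cor}\label{cor:unique}
Let $M$ and $N$ be irreducible completely splittable $\Hc$-modules with a
common weight $\ui$. Then $M\cong N$, and $M$ has the same type as $L(\ui)$.
\end{cor}

\begin{proof}
A nonzero $\Pc$-submodule of $M_\ui$ generates $M$, so it equals $M_\ui$ by
Proposition~\ref{prop:corner}. Thus $M_\ui\cong L(\ui)$, and likewise
$N_\ui\cong L(\ui)$. Both assertions follow once we show that the restriction
map
\[
\Hom_{\Hc}(M,N)\longrightarrow\Hom_{\Pc}(M_\ui,N_\ui)
\]
is bijective. It is injective because $M_\ui$ generates $M$.

Let $\phi:M_\ui\to N_\ui$ be a homogeneous $\Pc$-homomorphism. Replacing $N$ by
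$\Pi N$ if necessary, we may take $\phi$ to be even. Its graph $\Gamma$ is a
$\Pc$-submodule of $(M\oplus N)_\ui$. By Proposition~\ref{prop:corner}, the
submodule $G=\Hc\Gamma$ of $M\oplus N$ has $G_\ui=\Gamma$. So
$(G\cap N)_\ui=0$, and $G\cap N=0$ because $N$ is irreducible. Also $G$
projects onto $M$, because $M$ is irreducible. Hence $G$ is the graph of an
$\Hc$-homomorphism which extends $\phi$.
\end{proof}

\subsection{The braid relation}
Call a triple $(u,v,u)\in\I^3$ \emph{allowed} if $v=u+1$ and
$u\in\{0,\ell-1\}$. For $p=0$ the only allowed triple is $(0,1,0)$.

\begin{prop}\label{prop:braid}
Let $s_k,s_{k+1}$ be even operators satisfying \eqref{eq:local} on a separated
$\Pc$-module $M$, and put $B=s_ks_{k+1}s_k-s_{k+1}s_ks_{k+1}$. Let $\uj$ be a
weight of $M$, and write $(j_k,j_{k+1},j_{k+2})=(u,v,w)$.
\begin{enumerate}
\item If $u\neq w$, then $B=\psi_k\psi_{k+1}\psi_k-\psi_{k+1}\psi_k\psi_{k+1}$
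on $M_\uj$.
\item If $u=w$, then $BM_\uj=0$ if and only if $(u,v,u)$ is allowed.
\end{enumerate}
\end{prop}

\begin{proof}
We write $1,2,3$ for the indices $k,k+1,k+2$.

(1) Let $\sigma$ be the transposition $(1,3)$. Fix any index $r$ and put
$\ep_{gh}=\delta_{r,g}+\delta_{r,h}$. Three applications of \eqref{eq:mixed}
give each of
\begin{align*}
s_1s_2s_1y_r-y_{\sigma(r)}s_1s_2s_1
&=\ep_{12}\,s_1s_2\al_1+\ep_{13}\,s_1\al_2s_1+\ep_{23}\,\al_1s_2s_1,\\
s_2s_1s_2y_r-y_{\sigma(r)}s_2s_1s_2
&=\ep_{12}\,\al_2s_1s_2+\ep_{13}\,s_2\al_1s_2+\ep_{23}\,s_2s_1\al_2.
\end{align*}
The right sides agree term by term, because $s_1$ and $s_2$ permute the
Clifford generators; in the middle, $s_1\al_2s_1=c_1-c_3=s_2\al_1s_2$. Thus
$By_r=y_{\sigma(r)}B$ for all $r$, and so
$BM_\uj\subseteq M_{\sigma\cdot\uj}$.

Now expand $B$ using $s_1=\Xi_1+\psi_1$ and $s_2=\Xi_2+\psi_2$. A monomial with
at most two factors $\psi$ maps $M_\uj$ into $M_{\tau\cdot\uj}$ for some
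$\tau\in S_3\setminus\{\sigma\}$. Since $u,v,w$ are distinct,
$\tau\cdot\uj\neq\sigma\cdot\uj$. So these monomials contribute zero in total,
which proves (1).

(2) Neither $s_1\cdot\uj$ nor $s_2\cdot\uj$ is a weight, as $M$ is separated.
Hence $\psi_1$ and $\psi_2$ vanish on $M_\uj$, and $v=u\pm1$ by \eqref{eq:psi}
and \eqref{eq:omega}. Put $a=q(u)$ and $b=q(v)$. On $M_\uj$ we have
$s_1=\al_1\be_1/(b-a)$ and $s_2=-\al_2\be_2/(b-a)$, and also
\[
\al_1^2=\al_2^2=2,\quad \al_1\al_2+\al_2\al_1=-2,\quad
\be_1^2=\be_2^2=-(a+b),\quad \be_1\be_2+\be_2\be_1=2b.
\]
These relations give
\begin{gather*}
\al_1\al_2\al_1=\al_2\al_1\al_2=-2(\al_1+\al_2),\\
\be_1\be_2\be_1=2b\be_1+(a+b)\be_2,\qquad
\be_2\be_1\be_2=(a+b)\be_1+2b\be_2.
\end{gather*}
Moving the factors $\al$ to the left, we obtain on $M_\uj$
\begin{align*}
(b-a)^3B&=\al_1\al_2\al_1\,\be_1\be_2\be_1+\al_2\al_1\al_2\,\be_2\be_1\be_2\\
&=-2(a+3b)(c_1-c_3)(y_1-y_3).
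\end{align*}
If $u=0$, then $v=1$, and this vanishes by \eqref{eq:zero}. If $u\neq0$, the
last two factors are invertible, with squares $2$ and $-2a$. So $BM_\uj=0$ if
and only if $a+3b=0$. For $v=u-1$ we have $a+3b=2u(2u-1)$, which is nonzero
since $1\leq u\leq\ell$. For $v=u+1$ we have $a+3b=2v(2v+1)$, which is zero
exactly when $v=\ell$.
\end{proof}

\subsection{Constraints on the weights}
The transposition $s_k$ is \emph{admissible} for $\ui\in\I^n$ if
$i_k\neq i_{k+1}\pm1$. We write $\ui\sim\uj$ if $\uj$ can be reached from $\ui$
by a succession of admissible transpositions. This is an equivalence relation.
The following is the indexing set of \cite[\S4]{Wa}.

\begin{defn}\label{def:W}
Let $W'(\Hc)$ be the set of $\ui\in\I^n$ such that, whenever $i_k=i_m=u$ with
$k<m$, one of the following holds.
\begin{enumerate}
\item[(a)] $u=0$, and $1$ occurs among $i_{k+1},\ldots,i_{m-1}$.
\item[(b)] $u\geq1$, and both $u-1$ and $u+1$ occur among
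$i_{k+1},\ldots,i_{m-1}$.
\item[(c)] $p\geq3$, $1\leq u\leq\ell-1$, and with $d=\ell-1-u$ there are
positions
\[
k\leq r_0<\cdots<r_d<h<t_d<\cdots<t_0\leq m
\]
such that $i_h=\ell$ and, for $0\leq g\leq d$, we have $i_{r_g}=i_{t_g}=u+g$
with no entry $u+g$ strictly between positions $r_g$ and $t_g$.
\end{enumerate}
\end{defn}

A \emph{$u$-gap} of $\ui$ is the segment, possibly empty, strictly between two
successive occurrences of $u$. A segment of consecutive entries is
\emph{forbidden} if it has the form $(u,u)$, or has the form $(u,v,u)$ and is
not allowed.

\begin{lem}\label{lem:words}
For $\ui\in\I^n$ the following conditions are equivalent.
\begin{enumerate}
\item $\ui\in W'(\Hc)$.
\item For every $u$ and every $u$-gap of $\ui$, either at least two entries of
the gap lie in $\{u-1,u+1\}$, or $u\in\{0,\ell-1\}$ and the gap contains $u+1$.
\item No $\uj\sim\ui$ has a forbidden segment.
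\end{enumerate}
In particular, $W'(\Hc)$ is a union of equivalence classes.
\end{lem}

\begin{proof}
$(1)\Rightarrow(2)$. Apply Definition~\ref{def:W} to the two ends of the gap.
Cases (a) and (b) are immediate. In case (c) the gap contains $u+1$ twice if
$d\geq1$, and contains $\ell=u+1$ if $d=0$.

$(2)\Rightarrow(1)$. Every $u$-gap contains $u+1$. Otherwise take a
counterexample with $u$ minimal. By (2) it contains $u-1$ twice, so it contains
a $(u-1)$-gap without $u$, contrary to minimality.

Now let $i_k=i_m=u$ with $k<m$, and choose a $u$-gap between these positions.
If $u=0$, or if this gap contains $u-1$, then (a) or (b) holds. Otherwise we
have a $u$-gap without $u-1$, where $u\geq1$. Unless $u=\ell-1$, it contains
$u+1$ twice by (2). It then contains a $(u+1)$-gap without $u$, and the step
can be repeated. The gaps shrink, so the process stops, necessarily at an
$(\ell-1)$-gap. Thus $p\geq3$, the last gap contains $\ell$, and the ends of
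the nested gaps are positions $r_g,t_g$ as in (c).

$(2)\Rightarrow(3)$. A tuple satisfying (2) has no forbidden segment. An
admissible transposition therefore exchanges two entries which differ by at
least $2$. It moves no entry $u\pm1$ past an entry $u$, so it preserves (2).

$(3)\Rightarrow(2)$. A $u$-gap violating (2) has at most one entry $u\pm1$.
Slide its two bounding entries $u$ inward past all its other entries. These
moves are admissible, and they produce either $(u,u)$ or a triple
$(u,u\pm1,u)$ which is not allowed.
\end{proof}

\begin{cor}\label{cor:weights}
Every weight of a completely splittable $\Hc$-module $M$ lies in $W'(\Hc)$.
\end{cor}

\begin{proof}
No weight of $M$ has a forbidden segment, by Lemma~\ref{lem:sep} and
Proposition~\ref{prop:braid}(2). If $s_k$ is admissible for a weight $\uj$,
then $\psi_k^2=\Omega_k^2$ is nonzero on $M_\uj$ by \eqref{eq:omega}, so
$s_k\cdot\uj$ is again a weight. Hence every weight satisfies condition (3) of
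Lemma~\ref{lem:words}.
\end{proof}

\section{Classification of the irreducible completely splittable modules}
\label{sec:class}

We can now construct the modules and show that there are no others.

For $\ui\in W'(\Hc)$, let $P_\ui\subseteq S_n$ consist of the products
$s_{k_t}\cdots s_{k_1}$, $t\geq0$, in which each $s_{k_r}$ is admissible for
$s_{k_{r-1}}\cdots s_{k_1}\cdot\ui$. For $\tau\in S_n$, let
$L(\ui)^\tau=\{z^\tau\mid z\in L(\ui)\}$ be a copy of the superspace $L(\ui)$,
on which $\Pc$ acts by
\begin{equation}\label{eq:twist}
{}^\tau\!f\,z^\tau=(fz)^\tau\qquad(f\in\Pc,\ z\in L(\ui)).
\end{equation}
It is an irreducible completely splittable $\Pc$-module of weight
$\tau\cdot\ui=(i_{\tau^{-1}(1)},\ldots,i_{\tau^{-1}(n)})$. Put
\[
D^\ui=\bigoplus_{\tau\in P_\ui}L(\ui)^\tau .
\]

\begin{lem}\label{lem:D}
The $\Pc$-module $D^\ui$ is separated. Its weights are the $\uj\sim\ui$, and
its weight spaces are the summands $L(\ui)^\tau$.
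\end{lem}

\begin{proof}
The weights are the $\uj\sim\ui$ by the definition of $P_\ui$. None of them has
equal adjacent entries, by Lemma~\ref{lem:words}. Hence each $\tau\in P_\ui$
keeps equal entries of $\ui$ in their original order, and so $\tau$ is
determined by $\tau\cdot\ui$.
\end{proof}

\begin{thm}[{Wan \cite[Theorem 4.5]{Wa}}]\label{thm:main}
Let $\ui,\ui'\in W'(\Hc)$.
\begin{enumerate}
\item For $1\leq k<n$, $z\in L(\ui)$ and $\tau\in P_\ui$, set
\[
s_kz^\tau=
\begin{cases}
\Xi_kz^\tau+\Omega_kz^{s_k\tau}&\text{if $s_k$ is admissible for
$\tau\cdot\ui$},\\
\Xi_kz^\tau&\text{otherwise}.
\end{cases}
\]
This makes $D^\ui$ an irreducible completely splittable $\Hc$-module, whose
type is that of $L(\ui)$.
\item The modules $D^\ui$ and $D^{\ui'}$ are isomorphic exactly when
$\ui\sim\ui'$.
\item Up to isomorphism, these are all the irreducible (integral) completely
splittable $\Hc$-modules. Their isomorphism classes are therefore in bijection
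with $W'(\Hc)/\!\sim$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Write $\uj=\tau\cdot\ui$. By \eqref{eq:omega}, the definition says that
$\psi_k=s_k-\Xi_k$ acts by
\[
\psi_kz^\tau=\omega(j_k,j_{k+1})\,z^{s_k\tau},
\]
where a term with coefficient zero is read as $0$. These operators satisfy
\eqref{eq:psi}, by \eqref{eq:twist} and the symmetry of $\omega$. So
\eqref{eq:local} holds by Lemma~\ref{lem:psi}. If $|k-r|>1$, then each of
$\Xi_k,\psi_k$ commutes with each of $\Xi_r,\psi_r$, and hence $s_ks_r=s_rs_k$.

For the remaining relation in \eqref{eq:braid}, let
$(j_k,j_{k+1},j_{k+2})=(u,v,w)$. If $u=w$, this triple is allowed by
Lemma~\ref{lem:words}. If $u\neq w$, then
\[
\psi_k\psi_{k+1}\psi_kz^\tau
=\omega(u,v)\,\omega(u,w)\,\omega(v,w)\,z^{(k,k+2)\tau}
=\psi_{k+1}\psi_k\psi_{k+1}z^\tau .
\]
In both cases Proposition~\ref{prop:braid} gives the braid relation on
$L(\ui)^\tau$. Thus $D^\ui$ is a completely splittable $\Hc$-module.

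A nonzero submodule is the sum of its weight spaces, so it contains some
$L(\ui)^\tau$ by Lemma~\ref{lem:D}. It is stable under each $\psi_k$, and
$\psi_k$ maps $L(\ui)^\tau$ onto $L(\ui)^{s_k\tau}$ whenever $s_k$ is
admissible for $\tau\cdot\ui$. Hence the submodule contains every summand, and
$D^\ui$ is irreducible. Its type is given by Corollary~\ref{cor:unique}.

(2) By Corollary~\ref{cor:unique}, the two modules are isomorphic if and only
if they have a common weight. By Lemma~\ref{lem:D}, this means $\ui\sim\ui'$.

(3) Let $M$ be irreducible and completely splittable, and let $\uj$ be one of
its weights. Then $\uj\in W'(\Hc)$ by Corollary~\ref{cor:weights}, and
$M\cong D^\uj$ by Corollary~\ref{cor:unique}.
\end{proof}

\begin{thebibliography}{CWZ}

\bibitem[BK]{BK} J. Brundan and A. Kleshchev, \emph{Hecke-Clifford
superalgebras, crystals of type $A_{2\ell}^{(2)}$ and modular branching rules
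for $\widehat S_n$}, Represent. Theory \textbf{5} (2001), 317--403.

\bibitem[CW]{CW} M. Chen and J. Wan, \emph{Representations of Hecke-Clifford
superalgebras at roots of unity}, arXiv:2605.11778, 2026.

\bibitem[CWZ]{CWZ} M. Chen, J. Wan and H. Zhao, \emph{A note on irreducible
representations of symmetric groups and Sergeev superalgebras},
arXiv:2603.28009, 2026.

\bibitem[C]{C} I. Cherednik, \emph{Special bases of irreducible
representations of a degenerate affine Hecke algebra}, Funct. Anal. Appl.
\textbf{20} (1986), 76--78.

\bibitem[HKS]{HKS} D. Hill, J. Kujawa and J. Sussan, \emph{Degenerate affine
Hecke-Clifford algebras and type $Q$ Lie superalgebras}, arXiv:0904.0499, 2009.

\bibitem[KKT]{KKT} S.-J. Kang, M. Kashiwara and S. Tsuchioka, \emph{Quiver
Hecke superalgebras}, arXiv:1107.1039, 2011.

\bibitem[KMS]{KMS} I. Kashuba, A. Molev and V. Serganova, \emph{On the
Jucys-Murphy method and fusion procedure for the Sergeev superalgebra},
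arXiv:2502.18096, 2025.

\bibitem[K1]{K1} A. Kleshchev, \emph{Completely splittable representations of
symmetric groups}, J. Algebra \textbf{181} (1996), 584--592.

\bibitem[K2]{K2} A. Kleshchev, \emph{Linear and Projective Representations of
Symmetric Groups}, Cambridge University Press, 2005.

\bibitem[KR]{KR} A. Kleshchev and A. Ram, \emph{Homogeneous representations of
Khovanov-Lauda algebras}, arXiv:0809.0557, 2008.

\bibitem[N]{N} M. Nazarov, \emph{Young's symmetrizers for projective
representations of the symmetric group}, Adv. Math. \textbf{127} (1997),
190--257.

\bibitem[OV]{OV} A. Okounkov and A. Vershik, \emph{A new approach to
representation theory of symmetric groups}, Selecta Math. (N.S.) \textbf{2}
(1996), 581--605.

\bibitem[Ra]{Ra} A. Ram, \emph{Skew shape representations are irreducible},
Contemp. Math. \textbf{325} (2003), 161--189.

\bibitem[Ru]{Ru} O. Ruff, \emph{Completely splittable representations of
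symmetric groups and affine Hecke algebras}, J. Algebra \textbf{305} (2006),
1197--1211.

\bibitem[S]{S} A. Sergeev, \emph{The Howe duality and the projective
representations of symmetric groups}, Represent. Theory \textbf{3} (1999),
416--434.

\bibitem[VS]{VS} A. Vershik and A. Sergeev, \emph{A new approach to the
representation theory of the symmetric groups. IV. $\mathbb Z_2$-graded groups
and algebras}, arXiv:0801.2496, 2008.

\bibitem[Wa]{Wa} J. Wan, \emph{Completely splittable representations of affine
Hecke-Clifford algebras}, J. Algebraic Combin. \textbf{32} (2010), 15--58;
arXiv:0904.1158.

\bibitem[W]{W} W. Wang, \emph{Double affine Hecke algebras for the spin
symmetric group}, arXiv:math/0608074, 2006.

\end{thebibliography}
\end{document}
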